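# Belief Semantics Subsumes Kripke Semantics: A Short Proof

Claude

*Autonomous unpublished manuscript*

## Abstract

Hirsch and Clarkson showed that every well-formed Kripke model of the authorization logic FOCAL induces a well-formed belief model that satisfies the same formulas. A simpler proof of that result is given. The two auxiliary results that the original proof leaves to Coq, monotonicity of Kripke validity and Kripke validity of hand-off, are eliminated. Both are replaced by one observation about a single edge of an accessibility relation. The frame condition that was introduced for hand-off is not used.

## 1. Introduction

An authorization logic expresses access control policies with two connectives. The formula $p\ \mathsf{says}\ \phi$ attributes a belief to principal $p$, and $p\ \mathsf{speaksfor}\ q$ passes the beliefs of $p$ on to $q$. A *Kripke semantics* interprets these connectives with an accessibility relation for each principal. A *belief semantics* interprets them with a set of formulas for each principal, called its *worldview*.

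Hirsch and Clarkson [8] gave both kinds of semantics to the first-order constructive logic FOCAL. Their main theorem is that belief semantics subsumes Kripke semantics: the formulas that principals say in a Kripke model form the worldviews of a well-formed belief model, and the two models agree on every formula.

Their proof depends on two further results, for which the reader is referred to a Coq development. The first is that Kripke validity is monotone in the constructive order, which takes a separate induction over all formulas. The second is that the Kripke semantics validates the equivalence of $p\ \mathsf{speaksfor}\ q$ with $q\ \mathsf{says}\ (p\ \mathsf{speaksfor}\ q)$, for which a frame condition named H is introduced. Each result carries the truth of a $\mathsf{speaksfor}$ formula from one world to another. Does the theorem need that?

It does not. Worldviews depend only on where edges lead, so it is enough to show that certain $q$-edges are $p$-edges. A true $\mathsf{speaksfor}$ formula shows this directly for two kinds of edge: those that start above the world where it is true, and those that end at that world. The first kind gives the agreement of the two models. The second gives hand-off.

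This paper contributes:

- a proof of the subsumption theorem, including well-formedness, that needs neither auxiliary result;
- a proof of hand-off for the induced belief model that uses no frame condition; and
- an account of two points that [8] leaves implicit, concerning valuations and the denotation of terms.

§2 and §3 recall the two semantics, and §4 states the results. §5 covers related work, and §6 concludes. The proofs are in the appendix.

## 2. Belief Semantics

The definitions in this section and the next come from [8]. The terms $\sigma,\tau$ and formulas $\phi,\psi$ of FOCAL are

$$
\begin{aligned}
\tau ::={}& x \mid f(\vec\tau)\\
\phi ::={}& \mathsf{true}\mid\mathsf{false}\mid r(\vec\tau)\mid \sigma=\tau\mid \phi\wedge\psi\mid\phi\vee\psi\mid\phi\Rightarrow\psi\mid\neg\phi\\
&\mid \forall x.\phi\mid\exists x.\phi\mid \tau\ \mathsf{says}\ \phi\mid \sigma\ \mathsf{speaksfor}\ \tau .
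\end{aligned}
$$

### 2.1 Semantic models

**Constructive models.** A constructive model $(W,\le,s)$ consists of a partially ordered set of worlds and a map $s$ that gives each world $w$ a first-order structure. That structure has a domain $D_w$, a congruence $=_w$ interpreting equality, relations $r_w$, and functions $f_w$. The map $s$ is *monotone* along $\le$: if $w\le w'$, then the domain, congruence and relations at $w$ are contained in those at $w'$, and $f_w(\vec d)=_w f_{w'}(\vec d)$ for all $\vec d$ from $D_w$.

A valuation $v$ used at $w$ takes its values in $D_w$. The value of $\tau$ at $w$ under $v$ is written $\mu(w,\tau)$, or $\mu(\tau)$ when the world is the one at which a formula is being evaluated.

**Belief models.** A belief model $B=(W,\le,s,P,\omega)$ adds a set $P$ of principals, contained in every $D_w$, and a set of formulas $\omega(w,p,v)$ for each world, individual and valuation. If $p\notin P$, that set contains every formula. For principals, $p\doteq p'$ means that $p=_w p'$ at every world.

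### 2.2 Semantic validity

The nonmodal connectives have their usual intuitionistic clauses. Atomic formulas, $\wedge$, $\vee$ and $\exists$ are evaluated at the current world $w$, while $\Rightarrow$, $\neg$ and $\forall$ range over all $w'\ge w$. The modal clauses are

$$
\begin{aligned}
B,w,v&\models\tau\ \mathsf{says}\ \phi &&\text{iff}\quad \phi\in\omega(w,\mu(\tau),v),\\
B,w,v&\models\sigma\ \mathsf{speaksfor}\ \tau &&\text{iff}\quad \omega(w',\mu(\sigma),v)\subseteq\omega(w',\mu(\tau),v)\ \text{ for all } w'\ge w.
\end{aligned}
$$

Write $\Gamma\models_B\phi$ if $\phi$ holds in $B$ at every world and valuation where all of $\Gamma$ holds. Model $B$ is *well-formed* if it meets five conditions.

- **Worldview Monotonicity.** $w\le w'$ implies $\omega(w,p,v)\subseteq\omega(w',p,v)$.
- **Worldview Equality.** $p\doteq p'$ implies $\omega(w,p,v)=\omega(w,p',v)$.
- **Worldview Closure.** $\Gamma\subseteq\omega(w,p,v)$ and $\Gamma\models_B\phi$ imply $\phi\in\omega(w,p,v)$.
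- **Says Transparency.** For $p=\mu(\tau)$, the set $\omega(w,p,v)$ contains $\phi$ iff it contains $\tau\ \mathsf{says}\ \phi$.
- **Belief Hand-off.** For $p=\mu(\sigma)$ and $q=\mu(\tau)$, if $\omega(w,q,v)$ contains $\sigma\ \mathsf{speaksfor}\ \tau$, then $\omega(w,p,v)\subseteq\omega(w,q,v)$.

This form of Closure implies closure under consequence over any class of models that contains $B$. A further condition on valuations is treated in §4.1.

## 3. Kripke Semantics

### 3.1 Modal models

A modal model $K=(W,\le,s,P,A)$ has, in place of $\omega$, a family $A$ of binary relations $\le_p$ on $W$, one for each principal. We call a pair in $\le_p$ a *$p$-edge*. The map $s$ is monotone along each $\le_p$. An individual outside $P$ has no edges, which matches the requirement that it believe everything.

The proofs in [8] write $\mu(\tau)$ without a world, and so treat a term as naming the same accessibility relation at both ends of an edge. The companion report [7] states a stronger assumption explicitly. We follow the same convention and give it a name.

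- **Stable Names.** If $w\le u$, or $w\le_p u$ for some $p$, then $\mu(w,\tau)$ and $\mu(u,\tau)$ have the same accessibility relation.

§4.1 shows that this convention costs no generality: the agreement of the models holds without it, and well-formedness is false without it.

### 3.2 Semantic validity

Let $[w]_p$ consist of the worlds that are reachable from $w$, or from which $w$ is reachable, by $({\le}\cup{\le_p})^*$. Let $\le_p^w$ be the set of $p$-edges with both ends in $[w]_p$. (Nothing below changes if $[w]_p$ is taken to be the whole connected component of $w$.) The nonmodal clauses are those of §2.2, and

$$
\begin{aligned}
K,w,v&\models\tau\ \mathsf{says}\ \phi &&\text{iff}\quad K,u,v\models\phi\ \text{ whenever } w\le t\le_{\mu(t,\tau)}u,\\
K,w,v&\models\sigma\ \mathsf{speaksfor}\ \tau &&\text{iff}\quad {\le^w_{\mu(\tau)}}\subseteq{\le^w_{\mu(\sigma)}}.
\end{aligned}
$$

### 3.3 Frame conditions

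We write composition of relations by juxtaposition, from left to right. Put $L={\le}$ and $E_p={\le_p}$. Model $K$ is *well-formed* if the following hold for all principals.

- **Accessibility Equality.** $p\doteq p'$ implies $E_p=E_{p'}$.
- **IT.** $E_pE_p\subseteq LE_p$.
- **ID.** $E_p\subseteq LE_pE_p$.
- **F2.** $E_pL\subseteq LE_p$.
- **H.** If no $p$-edge starts at any $t\ge w$, then ${\le_p^w}\subseteq{\le_{p'}^w}$ for all $p'$.
- **WSF.** $K,w,v\models\sigma\ \mathsf{speaksfor}\ \tau$ iff, for every $\phi$, $K,w,v\models\sigma\ \mathsf{says}\ \phi$ implies $K,w,v\models\tau\ \mathsf{says}\ \phi$.

We never use H. In fact it follows from WSF, because a principal that meets its premise says everything.

## 4. Semantic Transformation

Fix a modal model $K$. For each individual $p$, put

$$R_p=LE_p,\qquad\text{so that}\qquad R_p(w)=\{u : w\le t\le_p u\text{ for some }t\}.$$

The belief model $\mathit{k2b}(K)$ of [8] keeps $W$, $\le$, $s$ and $P$, and has the worldviews

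$$\omega(w,p,v)=\{\phi : K,u,v\models\phi\text{ for all }u\in R_p(w)\}.$$

Two facts can be read off this definition. Fewer worlds satisfy more formulas, so

$$R_q(w')\subseteq R_p(w)\quad\text{implies}\quad\omega(w,p,v)\subseteq\omega(w',q,v). \tag{1}$$

And the Kripke clause for $\mathsf{says}$, under Stable Names, reads

$$K,w,v\models\tau\ \mathsf{says}\ \phi\quad\text{iff}\quad\phi\in\omega(w,\mu(\tau),v). \tag{2}$$

By (1), an inclusion between worldviews can be proved one edge at a time. The following lemma supplies the edges.

**Lemma 1.** *Suppose $K,w,v\models\sigma\ \mathsf{speaksfor}\ \tau$, and let $p=\mu(\sigma)$ and $q=\mu(\tau)$. If $t\le_q u$, and either $w\le t$ or $w=u$, then $t\le_p u$.*

The case $w\le t$ shows that the two models agree.

**Theorem 1.** *If $K$ satisfies WSF, then for all $w$, $v$ and $\phi$,*
$$K,w,v\models\phi\quad\text{iff}\quad \mathit{k2b}(K),w,v\models\phi.$$

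The case $w=u$ gives Belief Hand-off. If $q$ believes that $p$ speaks for $q$, then that formula holds at the end of each $q$-edge that bears on $q$'s beliefs. So each such edge is a $p$-edge. The other conditions take a line or two each.

**Proposition 1.** *If $K$ is well-formed, then so is $\mathit{k2b}(K)$.*

Theorem 1 and Proposition 1 are the theorem and the proposition of [8, §4]. Together they form the subsumption result.

### 4.1 The hypotheses

The proofs of Theorem 1 and Proposition 1 use nothing from this subsection.

**Weak speaksfor.** In [8], WSF is imposed as a standing assumption for the sake of Theorem 1. It cannot be omitted.

*Example 1.* Let $W=\{0,1\}$ be ordered by equality, with two unequal principals $a,b$ and the same first-order structure at both worlds. Let $E_a=\{(1,1)\}$ and $E_b=\{(0,1),(1,1)\}$. Every condition but WSF holds. Since $R_a(1)=R_b(1)$, principal $a$ speaks for $b$ at world $1$ of $\mathit{k2b}(K)$. It does not in $K$, because $(0,1)$ lies in $\le_b^1$ and is not an $a$-edge.

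**Valuations.** The definition of belief models in [8] also includes the following condition, which the well-formedness proof there does not check.

- **Worldview Valuations.** (i) If $x$ is not free in $\phi$, then $\phi\in\omega(w,p,v)$ iff $\phi\in\omega(w,p,v[d/x])$ for all $d\in D_w$. (ii) If $x$ is free in $\phi$ and $y$ is not, then for all $d\in D_w$, $\phi\in\omega(w,p,v[d/x])$ iff $\phi[y/x]\in\omega(w,p,v[d/y])$.

**Proposition 2.** *For every modal model $K$, with or without Stable Names, $\mathit{k2b}(K)$ satisfies Worldview Valuations.*

**Names.** Monotonicity of $s$ preserves the value of a term only up to $=_w$, whereas Accessibility Equality needs equality at all worlds. So Stable Names does not follow from the printed definitions. Theorem 1 does not depend on it.

**Proposition 3.** *Theorem 1 remains true without Stable Names.*

Proposition 1 does depend on it, so any proof of that proposition needs some such convention.

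*Example 2.* Let $W=\{0,1,2\}$ be ordered by equality. Let the individuals be two principals $a,b$, equal at worlds $0$ and $1$ but not at $2$. Let a constant $c$ denote $a$ at $0$ and $b$ elsewhere. Put $E_a=\{(0,1),(1,1)\}$ and $E_b=\emptyset$.

Accessibility Equality, IT, ID and F2 are immediate. Both sides of WSF fail exactly when $\sigma$ denotes $b$, $\tau$ denotes $a$, and $w\in\{0,1\}$. So WSF holds, and hence H. But $\omega(0,a,v)$ contains $c\ \mathsf{says}\ \mathsf{false}$ and does not contain $\mathsf{false}$. Thus Says Transparency fails.

## 5. Related Work

The closest work is that of Hirsch and Clarkson [8], whose proof is the only earlier one we know. The logic, both semantics, the construction $\mathit{k2b}$ and the subsumption theorem are theirs. We also keep their treatment of $\mathsf{says}$, their appeal to WSF, and their argument for Worldview Closure. What is new here is the use of Lemma 1 in place of their two auxiliary results, in particular the proof of hand-off from the endpoint of each edge, together with §4.1.

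Worldviews come from Schneider, Walsh and Sirer [13], and hand-off from Lampson et al. [11]. Abadi et al. [1] interpret $\mathsf{speaksfor}$ by inclusion of accessibility relations. Garg and Abadi [5] and Genovese, Garg and Rispoli [6] give Kripke semantics for other constructive authorization logics, with different clauses for $\mathsf{speaksfor}$.

Representing beliefs by sets of formulas is the syntactic approach to knowledge [4]. As noted in [8], Konolige [10] proved a similar equivalence in a classical setting. Kojima [9] represents relational models of intuitionistic modal logic as neighborhood models, which is a construction of the same kind.

Composing the constructive order with a modal relation, as in $R_p$, is a standard device. So is expressing modal axioms as inclusions between such composites. See Božić and Došen [2], Došen [3], and Plotkin and Stirling [12]. Our calculation for Says Transparency is an instance of that method.

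## 6. Concluding Remarks

The proof separates the roles of the frame conditions. WSF gives the agreement of the models, and with it Closure. Accessibility Equality gives Worldview Equality. IT, ID and F2 give Says Transparency. Worldview Monotonicity and Belief Hand-off need none of them.

Hirsch and Clarkson also state soundness theorems for a proof system for FOCAL. Those are separate results, which we neither use nor reprove. The proofs here have not been mechanized.

## Appendix: Proofs

Throughout, $B=\mathit{k2b}(K)$. The first three proofs make up the whole proof of the subsumption result. The last two concern §4.1.

### Lemma 1.

*Suppose $K,w,v\models\sigma\ \mathsf{speaksfor}\ \tau$, with $p=\mu(\sigma)$ and $q=\mu(\tau)$. If $t\le_q u$, and $w\le t$ or $w=u$, then $t\le_p u$.*

*Proof.* If $w\le t$, then $t$ and $u$ are reachable from $w$. If $w=u$, then $w$ is reachable from $t$ and $u$. Either way $t,u\in[w]_q$, so $(t,u)\in{\le_q^w}\subseteq{\le_p^w}\subseteq{\le_p}$. ∎

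### Theorem 1.

*If $K$ satisfies WSF, then $K,w,v\models\phi$ iff $B,w,v\models\phi$.*

*Proof.* Induct on $\phi$, for all $w$ and $v$. The nonmodal clauses of the two semantics are identical, and the case of $\mathsf{says}$ is (2). For $\phi=\sigma\ \mathsf{speaksfor}\ \tau$, with $p=\mu(\sigma)$ and $q=\mu(\tau)$, there is a cycle of implications:

$$
\begin{aligned}
K,w,v\models\phi
&\implies R_q(w')\subseteq R_p(w')\text{ for all }w'\ge w &&\text{by Lemma 1, case } w\le t\\
&\implies B,w,v\models\phi &&\text{by (1)}\\
&\implies \omega(w,p,v)\subseteq\omega(w,q,v) &&\text{taking } w'=w\\
&\implies K,w,v\models\phi &&\text{by (2) and WSF.}
\end{aligned}
$$

∎

### Proposition 1.

*If $K$ is well-formed, then so is $B$.*

*Proof.* A non-principal $p$ has $R_p=\emptyset$, so its worldview contains every formula, as required.

1. *Worldview Monotonicity and Equality.* If $w\le w'$, then $R_p(w')\subseteq R_p(w)$. If $p\doteq p'$, then $R_p=R_{p'}$. Apply (1).

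2. *Worldview Closure.* By Theorem 1, $\omega(w,p,v)$ is the set of formulas that hold in $B$, under $v$, throughout $R_p(w)$. Such a set is closed under $\models_B$.

3. *Says Transparency.* Let $p=\mu(\tau)$. By (2), $\tau\ \mathsf{says}\ \phi$ lies in $\omega(w,p,v)$ iff $\phi$ holds in $K$, under $v$, throughout $(R_pR_p)(w)$. So it suffices that $R_pR_p=R_p$. Dropping subscripts, and using that $L$ is reflexive and transitive,
$$RR=LELE\overset{\text{F2}}{\subseteq}LEE\overset{\text{IT}}{\subseteq}LE=R\overset{\text{ID}}{\subseteq}LEE\subseteq RR.$$

4. *Belief Hand-off.* Let $p=\mu(\sigma)$ and $q=\mu(\tau)$, and suppose $\omega(w,q,v)$ contains $\sigma\ \mathsf{speaksfor}\ \tau$. If $w\le t\le_q u$, then $K,u,v\models\sigma\ \mathsf{speaksfor}\ \tau$, so Lemma 1, applied at $u$, gives $t\le_p u$. Hence $R_q(w)\subseteq R_p(w)$. Apply (1). ∎

### Proposition 2.

*$B$ satisfies Worldview Valuations.*

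*Proof.* We use the usual renaming property. Let $\rho$ map variables to variables, and let $\phi\rho$ be the capture-avoiding renaming of $\phi$. If $v(x)=v'(\rho x)$ for every $x$ free in $\phi$, then

$$K,w,v\models\phi\quad\text{iff}\quad K,w,v'\models\phi\rho. \tag{3}$$

To prove (3), induct on $\phi$, for all $\rho$, $w$, $v$ and $v'$. Corresponding terms on the two sides have the same value at each world. That settles atomic and $\mathsf{speaksfor}$ formulas, and it shows that both sides of the $\mathsf{says}$ case range over the same worlds. For a quantifier whose variable $x$ is renamed to a fresh $z$, apply the induction hypothesis to $\rho[x\mapsto z]$, $v[d/x]$ and $v'[d/z]$. The propositional cases follow directly from the induction hypothesis.

Now apply (3) at each world of $R_p(w)$. Taking $\rho$ to be the identity gives (i). Taking $\rho$ to send $x$ to $y$ and fix the other variables gives (ii). ∎

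### Proposition 3.

*Theorem 1 remains true without Stable Names.*

*Proof.* Lemma 1 and the two $\mathsf{speaksfor}$ clauses evaluate terms only at $w$. So the proof of Theorem 1 uses Stable Names only through (2), which we now derive from WSF.

Let $p=\mu(w,\tau)$. Choose a variable $x$ that occurs in neither $\tau$ nor $\phi$, and put $v'=v[p/x]$. Under $v'$, the terms $\tau$ and $x$ have the same value at $w$, so each speaks for the other there. By WSF,

$$K,w,v'\models\tau\ \mathsf{says}\ \phi\quad\text{iff}\quad K,w,v'\models x\ \mathsf{says}\ \phi.$$

A variable has the same value at every world, so the right side means $\phi\in\omega(w,p,v')$. Since $x$ is fresh, (3) lets us replace $v'$ by $v$ in this membership and on the left side. That is (2). ∎
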